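# A short proof of the classification of 1-quasi-hereditary algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pučinskaitė proved that the 1-quasi-hereditary algebras are exactly the endomorphism algebras of certain direct sums of ideals of local self-injective algebras. We give a short proof that uses only injectivity and dimension counts. The proof also shows that one of the defining axioms is redundant.

## 1. The theorem

Let $K$ be a field and $D=\operatorname{Hom}_K(-,K)$. Algebras and modules are finite-dimensional, and modules are left modules unless stated otherwise. Algebras are *basic*, meaning that the quotient by the radical is a product of copies of $K$. For algebraically closed $K$, the setting of [P3], this is the usual notion.

Fix a finite poset $\Lambda$ with least element $1$, and put ${\uparrow}i=\{t\in\Lambda: t\ge i\}$.

Let $A$ be an algebra with a complete set $(e_i)_{i\in\Lambda}$ of primitive orthogonal idempotents. Put $P(i)=Ae_i$, $I(i)=D(e_iA)$ and $S(i)=\operatorname{top}P(i)$. Let $\Delta(i)$ be the largest quotient of $P(i)$ whose composition factors $S(j)$ all satisfy $j\le i$, and let $\nabla(i)=D\Delta_{A^{op}}(i)$. Following [P1], $A$ is **1-quasi-hereditary** if the following hold for all $i$.

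- **(Q1)** $\Lambda$ has a greatest element $\omega$.
- **(Q2)** The composition factors of $\Delta(i)$ are the $S(j)$ with $j\le i$, once each. The module $P(i)$ has a filtration whose factors are the $\Delta(t)$ with $t\ge i$, once each.
- **(Q3)** $\operatorname{soc}P(i)\cong S(1)$ and $\operatorname{top}I(i)\cong S(1)$.
- **(Q4)** There are an injection $\Delta(i)\to\Delta(\omega)$ and a surjection $\nabla(\omega)\to\nabla(i)$.

Condition (Q2) includes quasi-heredity.

Call a pair $(B,\,L=\bigoplus_{i\in\Lambda}L_i)$ **admissible** if $B$ is a local self-injective algebra of dimension $|\Lambda|$, the $L_i$ are local (that is, nonzero cyclic) left ideals of $B$ with $L_1=B$, and

- **(a)** there is a surjection $L_i\to L_j$ if and only if $i\le j$;
- **(b)** $\operatorname{rad}L_i=\sum_{t>i}L_t$.

Our assumption that $1$ is the least element loses nothing. It is an axiom in [P1], and it is forced by (a).

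In $A=\operatorname{End}_B(L)^{op}$ we take $e_i$ to be the projection onto $L_i$. Thus $L$ is a $B$-$A$-bimodule and $e_iAe_j=\operatorname{Hom}_B(L_i,L_j)$. We always write $e=e_1$.

**Theorem.**

1. *Let $(B,L)$ be admissible. Then the $L_i$ are two-sided ideals, $L$ is a multiplicity-free generator-cogenerator, and both $\operatorname{End}_B(L)^{op}$ and its opposite are 1-quasi-hereditary.*
2. *Let $A$ satisfy (Q2) and (Q3). Then $(eAe,\ eA=\bigoplus_i eAe_i)$ is isomorphic to an admissible pair, and $A\cong\operatorname{End}_{eAe}(eA)^{op}$.*
3. *Let $B$ be any basic algebra and $L$ a multiplicity-free generator-cogenerator with indecomposable summands $L_i$, $i\in\Lambda$. If $A=\operatorname{End}_B(L)^{op}$ is 1-quasi-hereditary, then $(B,L)\cong(eAe,eA)$, so $(B,L)$ is isomorphic to an admissible pair.*

*Hence $(B,L)\mapsto\operatorname{End}_B(L)^{op}$ is a bijection from isomorphism classes of admissible pairs to isomorphism classes of 1-quasi-hereditary algebras on $\Lambda$.*

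### Previous work

Dlab, Heath and Marko [DHM] constructed these quasi-hereditary algebras for commutative $B$; see also the survey [X, §5.2]. The general equivalence is Theorem A of Pučinskaitė [P3], and hers is the only proof I know.

To pass from $A$ to $(B,L)$, that proof shows that $A$ has dominant dimension at least two and applies the Morita–Tachikawa theorem. It then analyses $L$ using the quiver of $A$ [P1, Theorem 2.7], a basis of paths [P1, Theorem 3.2], and results on submodules generated by paths [P2, §2]. The other direction uses a structure lemma for maps between the $L_i$, a separate proof that $(B^{op},DL)$ is admissible, and computations of socles and kernels.

### What is new

The contribution is a simpler proof. It uses no quivers, no dominant dimension, no Morita–Tachikawa theorem, and no theorem about quasi-hereditary algebras. There are two main simplifications.

- Admissibility is equivalent to the existence of a basis with a left–right symmetric property. This makes the dual halves of (Q3) and (Q4) automatic.
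- Starting from $A$, the required ideals are simply $eAe_iAe$. Any $\Delta$-filtration of $Ae$ supplies the basis, and the double centralizer property becomes a dimension count.

The statement is also slightly stronger. Axioms (Q1) and (Q4) follow from (Q2) and (Q3). The $L_i$ need not be assumed two-sided. (The introduction of [P3] states the theorem for left ideals, but its proof assumes two-sidedness; see Definition 1.2.4 there.)

Several ingredients are Pučinskaitė's, and all are reproved here. For two-sided $L_i$, the forward direction of Lemma 2 and the filtrations in §3 appear in [P3, §2.2]. The first dimension comparisons in §4 appear in [P1, Lemmas 2.1 and 2.2].

## 2. A symmetric form of admissibility

Let $B$ be local and self-injective. We use the following textbook facts [ARS, §IV.3]:

- $B^{op}$ is self-injective;
- $B\cong DB$ as left modules, and $\operatorname{soc}B$ is simple;
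- $X\mapsto X^*=\operatorname{Hom}_B(X,B)$ is a duality between left and right $B$-modules.

By adjunction there are isomorphisms of vector spaces, natural in $X$,
$$X^*\cong\operatorname{Hom}_B(X,DB)\cong DX.\tag{1}$$

**Lemma 1.** *For $x\in B$ and a left ideal $M$, evaluation at $x$ is a bijection*
$$\operatorname{Hom}_B(Bx,M)\longrightarrow xB\cap M.$$
*In particular, $(Bx)^*\cong xB$ as right modules, and $\dim Bx=\dim xB$.*

*Proof.* Since $B$ is injective, every map $Bx\to B$ is right multiplication by some $b\in B$. The map is determined by $xb$, and its image lies in $M$ exactly when $xb\in M$. For the last sentence, take $M=B$ and use (1). ∎

Call a basis $(x_i)_{i\in\Lambda}$ of $B$ a **$\Lambda$-basis** if
$$Bx_i=x_iB=\operatorname{span}\{x_t:t\ge i\}\qquad\text{for all } i.$$

**Lemma 2.** *A pair $(B,\bigoplus_i L_i)$ is admissible if and only if $L_i=Bx_i$ for some $\Lambda$-basis $(x_i)$ of $B$.*

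*Proof.* Suppose the pair is admissible. For *any* choice of generators $y_t$ of the $L_t$ we have $L_t=Ky_t+\operatorname{rad}L_t$. So (b) and descending induction give
$$L_i=\operatorname{span}\{y_t:t\ge i\}.\tag{2}$$
Fix one choice of generators $(x_t)$. They span $L_1=B$, which has dimension $|\Lambda|$, so they form a basis.

Now fix $i$. By (a) and Lemma 1, each $L_t$ with $t\ge i$ has a generator $y_t\in x_iB$. Hence $Bx_i\subseteq x_iB$ by (2). The two sides have equal dimension by Lemma 1, so $(x_t)$ is a $\Lambda$-basis.

Conversely, let $L_i=Bx_i$ for a $\Lambda$-basis. Then $L_1=B$ and $\dim B=|\Lambda|$. The submodule $\sum_{t>i}L_t$ has codimension one in the local module $L_i$, which gives (b). By Lemma 1, $L_i$ maps onto $L_j$ exactly when $x_iB=L_i$ contains a generator of $L_j$. This means $L_j\subseteq L_i$, that is, $i\le j$. ∎

## 3. From pairs to algebras: proof of part 1

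Write $L_i=Bx_i=x_iB$ for a $\Lambda$-basis. These ideals are two-sided, and they are pairwise non-isomorphic by (a). Since $L_1=B\cong DB$, the module $L$ is a generator-cogenerator. Each $L_i$ has top $K$, so its endomorphism ring is local with residue field $K$. Thus $A=\operatorname{End}_B(L)^{op}$ is basic.

Let $F=\operatorname{Hom}_B(L,-)$. This functor is left exact, and
$$P(j)=F(L_j)\subseteq F(B)=P(1).$$

**Proof of (Q2).** For an upward closed set $U\subseteq\Lambda$, put $P_U=F(\sum_{t\in U}L_t)\subseteq P(1)$. By Lemma 1, $P_U$ has as a basis the maps
$$f_{it}\colon L_i\to B,\quad x_i\mapsto x_t\qquad(t\in U,\ i\le t).$$
Hence $U\mapsto P_U$ takes unions to sums and intersections to intersections. In particular,
$$N_j:=F(\operatorname{rad}L_j)=P_{{\uparrow}j\setminus\{j\}}=\sum_{t>j}P(t).$$

The quotient $P(j)/N_j$ has basis $(f_{ij})_{i\le j}$, so its composition factors are the $S(i)$ with $i\le j$, once each. On the other hand, each $P(t)$ with $t>j$ maps to zero in $\Delta(j)$. Therefore $\Delta(j)=P(j)/N_j$.

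If $j$ is minimal in $U$ and $V=U\setminus\{j\}$, then $P_U=P_V+P(j)$ and $P_V\cap P(j)=N_j$. So $P_U/P_V\cong\Delta(j)$. Removing minimal elements from ${\uparrow}i$ one at a time gives the required filtration of $P(i)$.

**Proof of (Q1).** If $\omega$ is maximal, then $L_\omega=Kx_\omega$ is simple, so it equals $\operatorname{soc}B$. Hence $\Lambda$ has only one maximal element.

**First half of (Q3).** As right $A$-modules, $e_1A=\operatorname{Hom}_B(B,L)\cong L$. So (1) gives $P(1)=L^*\cong DL\cong I(1)$. Its nonzero submodules $P(j)$ therefore have socle $S(1)$.

**First half of (Q4).** Apply $F$ to the exact sequence $0\to\operatorname{rad}L_j\to L_j\to L_\omega$. This embeds $\Delta(j)=P(j)/N_j$ in $F(L_\omega)=P(\omega)=\Delta(\omega)$.

**The second halves.** The basis $(x_i)$ is also a $\Lambda$-basis of $B^{op}$. The associated module is $\bigoplus_i x_iB\cong L^*$, by Lemma 1. Since $(-)^*$ is a duality, the associated algebra is $A^{op}$, with the same idempotents. So everything proved above also holds for $A^{op}$. Applying $D$ gives the second halves of (Q3) and (Q4) for both algebras. ∎

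## 4. From algebras to pairs: proof of part 2

Put $B=eAe$ and $L_i=eAe_iAe$, a two-sided ideal of $B$. Counting composition factors with (Q2) gives
$$\dim e_iAe_j=[P(j):S(i)]=|{\uparrow}i\cap{\uparrow}j|.\tag{3}$$
Steps 1 and 2 use only (3) and (Q3), which are left–right symmetric.

**Step 1: $B$ is local and self-injective of dimension $|\Lambda|$.** By (Q3), every $Ae_i$ embeds in $D(eA)$ and every $e_iA$ embeds in $D(Ae)$. By (3), $\dim Ae=\dim eA$. So $Ae\cong D(eA)$ and $eA\cong D(Ae)$, and both modules are injective. Multiplying the first isomorphism by $e$ gives $B\cong DB$. The algebra $B$ is local because $e$ is primitive, and $\dim B=|\Lambda|$ by (3).

**Step 2: the ideals $L_i$.** By Step 1, there are $u_i\in e_iAe$ and $v_i\in eAe_i$ such that
$$Ae_i\to Ae,\ \ a\mapsto au_i\qquad\text{and}\qquad e_iA\to eA,\ \ a\mapsto v_ia$$
are embeddings. Since $eA$ is injective, every map $e_iA\to eA$ extends along the second embedding. This says that $eAe_i=Bv_i$.

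Let $t\ge i$. By (3), $e_tAe_i$ and $e_tAe$ have the same dimension, so $e_tAe=e_tAe_iu_i$. Multiplying on the left by $eA$ gives
$$L_t\subseteq eAe_iu_i\subseteq L_i\qquad(t\ge i).\tag{4}$$
Taking $t=i$ yields $L_i=eAe_iu_i=Bv_iu_i$. By symmetry, also $L_i=v_iu_iB$. Thus $L_i$ is isomorphic to $eAe_i$ as a left $B$-module, has dimension $|{\uparrow}i|$, and is local both as a left and as a right module.

**Step 3: a $\Lambda$-basis.** Take a filtration of $Ae$ as in (Q2). Every $\Delta(t)$ occurs once, and $\dim e\Delta(t)=1$. So multiplying the filtration by $e$ gives a complete flag of subspaces of $B$.

Let $M/M'\cong\Delta(t)$ be a factor of the filtration. Since $\Delta(t)$ is generated by $e_t\Delta(t)$, we have $eM=eAe_tM+eM'$. Choose
$$x_t\in eAe_tM\subseteq L_t\quad\text{with}\quad x_t\notin eM'.$$
The $x_t$, one for each step of the flag, form a basis of $B$.

By (4), the $x_t$ with $t\ge i$ lie in $L_i$. As $\dim L_i=|{\uparrow}i|$, they span it. Consequently the two-sided ideal $\sum_{t>i}L_t$ has codimension one in $L_i$ and does not contain $x_i$. By Step 2, it is the unique maximal submodule of $L_i$ on either side. Hence $Bx_i=L_i=x_iB$.

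By Lemma 2, the pair $(B,\bigoplus_iL_i)\cong(eAe,eA)$ is admissible.

**Step 4: recovering $A$.** Right multiplication is an algebra homomorphism $A\to\operatorname{End}_B(eA)^{op}$. It is the direct sum of the maps
$$e_iAe_j\longrightarrow\operatorname{Hom}_B(eAe_i,eAe_j)\cong\operatorname{Hom}_B(L_i,L_j)\cong L_i\cap L_j,$$
where the last isomorphism is Lemma 1. Each map is injective, because $v_ia\ne0$ for $0\ne a\in e_iA$. Both ends have dimension $|{\uparrow}i\cap{\uparrow}j|$, by (3) and Step 3. So the homomorphism is bijective. ∎

## 5. Uniqueness: proof of part 3

Let $f\in B$ be a primitive idempotent. Since $L$ is a generator-cogenerator, $Bf\cong L_k$ and $D(fB)\cong L_j$ for some $k$ and $j$. Then $e_kA\cong\operatorname{Hom}_B(Bf,L)\cong fL$, and adjunction gives
$$I(k)\cong D(fL)\cong\operatorname{Hom}_B(L,D(fB))\cong P(j).$$
Comparing socles and using (Q3), we get $k=1$.

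Thus $L_1$ is the only indecomposable projective $B$-module. Since $B$ is basic, $L_1\cong B$. This identifies $eAe$ with $\operatorname{End}_B(B)^{op}=B$, and $eAe_i$ with $\operatorname{Hom}_B(B,L_i)=L_i$. ∎

This completes the proof of the Theorem.

## 6. Two applications

The other two theorems of [P3] follow quickly from this description.

### Commutativity

Let $(B,L)$ be admissible with $\Lambda$-basis $(x_i)$, and let $A=\operatorname{End}_B(L)^{op}$. Call $f(x_i)$ the *value* of a map $f\colon L_i\to L_j$. By Lemma 1, taking values identifies both $e_iAe_j$ and $e_jAe_i$ with $L_i\cap L_j$. Let $\tau$ be the linear involution of $A$ that exchanges these spaces and preserves values.

As in [P3, Remark 2.2.5], choose two arrows for each covering relation $i<j$: the surjection $L_i\to L_j$ and the inclusion $L_j\to L_i$, both of value $x_j$. A path going up from $i$ to $t$ and then down to $j$ gives the map $L_i\to L_j$ of value $x_t$. So these paths span $A$, and $\tau$ sends each of them to its reverse.

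**Corollary 1** ([P3, Theorem B]). *Reversal of paths induces an anti-automorphism of $A$ (equivalently, preserves the ideal of relations) if and only if $B$ is commutative.*

*Proof.* By the preceding paragraph, the first condition says that $\tau$ is an anti-automorphism. Since $\tau$ is the identity on $eAe=B$, this forces $B$ to be commutative.

Conversely, let $f\colon L_i\to L_j$ and $g\colon L_j\to L_k$ have values $bx_j$ and $cx_j$. Then $g\circ f$ has value $bcx_j$, while $\tau f\circ\tau g$ has value $cbx_j$. These agree if $B$ is commutative. ∎

### Ringel duality

Let $A$ be 1-quasi-hereditary, with $B$, $L_i$ and $x_i$ as in §4. By [R], the indecomposable modules having both a $\Delta$- and a $\nabla$-filtration can be indexed as $T(i)$, $i\in\Lambda$, where $e_iT(i)\neq0$ and $e_jT(i)=0$ for $j\not\le i$. The Ringel dual of $A$ is $R=\operatorname{End}_A(\bigoplus_iT(i))^{op}$. Put $J_i=\sum_{j\not\le i}L_j$.

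**Corollary 2** ([P3, Theorem C], read as isomorphisms of pairs). *If $R$ is 1-quasi-hereditary for the reversed order, then its pair is isomorphic to each of*
$$\Big(B,\ \bigoplus_iB/J_i\Big)\qquad\text{and}\qquad\Big(B,\ \bigoplus_i\ \bigcap_{j\not\le i}\ker\big(B\xrightarrow{\,\cdot x_j\,}L_j\big)\Big).$$

*Proof.* The module $Ae\cong I(1)$ is indecomposable, has both filtrations, and has $S(\omega)$ as a composition factor. So it is $T(\omega)$, and the pair of $R$ is $(B,\bigoplus_i eT(i))$.

By the Theorem and Lemma 2, $eT(i)$ is isomorphic to a cyclic left ideal $M_i$ of dimension $|\{t:t\le i\}|=\dim B/J_i$. It is killed by $L_j=eAe_jAe$ for $j\not\le i$, so $M_i\cong B/J_i$. This gives the first description.

Moreover, $M_i\subseteq\{b:J_ib=0\}\cong(B/J_i)^*$, and equality holds by dimension. The $i$th intersection of kernels is $\{b:bJ_i=0\}$. Since $B\cong DB$, there are a linear form $\lambda$ with $\lambda(ab)$ nondegenerate and a Nakayama automorphism $\nu$ with $\lambda(ba)=\lambda(a\nu(b))$. For a two-sided ideal $J$,
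$$bJ=0\iff\lambda(bJ)=0\iff\lambda(J\nu(b))=0\iff J\nu(b)=0.$$
So $\nu$ carries the second pair onto $(B,\bigoplus_iM_i)$. ∎
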